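\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Heavy sets and truncated Floer cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Sun's theorem that, in a closed symplectically aspherical manifold, an index bounded domain with non-zero relative symplectic cohomology is heavy. The proof works for every compact subset. It uses the classical pair-of-pants product and Nakayama's lemma, and needs no product or unit on relative symplectic cohomology.
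\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Entov and Polterovich \cite{EP} used spectral invariants to single out a class of rigid compact subsets of a closed symplectic manifold $M$, the heavy sets. Another measure of the rigidity of a compact set $K$ is Varolgunes' relative symplectic cohomology \cite{Var}. It is a module $SH_M(K;\Lambda_0)$ over the Novikov ring, and gives a vector space $SH_M(K;\Lambda)$ over the Novikov field. Dickstein, Ganor, Polterovich and Zapolsky \cite{DGPZ} derived from it the notion of an SH-heavy set, and conjectured that the two kinds of heaviness agree. Sun established one implication for a class of domains, by means of the following theorem.

\begin{theorem}[Theorem 1.6 \cite{Sun}]\label{t:sun}
An index bounded domain $K$ in a closed symplectically aspherical manifold $M$ is heavy whenever $SH_M(K;\Lambda)\neq 0$.
\end{theorem}

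Index boundedness is a condition on the Reeb orbits of a contact form on $\partial K$. It will play no role here, since we only use that $K$ is compact.

\begin{theorem}\label{t:main}
Let $M$ be a closed symplectically aspherical manifold and let $K\subset M$ be compact. If $K$ is not heavy, then $T^a\cdot SH_M(K;\Lambda_0)=0$ for some $a\geq 0$. In particular, $SH_M(K;\Lambda)\neq 0$ implies that $K$ is heavy.
\end{theorem}

The implication from SH-heaviness to heaviness, Theorem 1.3 of \cite{Sun}, follows in the same generality. See Corollary \ref{c:SH}.

These statements are known, and our contribution is the proof. Sun's argument uses Hamiltonians adapted to the contact boundary, a separation of their orbits by action, and maps among three completed telescopes. It then appeals to the theorem of Tonkonog and Varolgunes \cite{TVar} that $SH_M(K;\Lambda)$ has a unit which restriction maps preserve. Mak, Sun and Varolgunes \cite[Theorem 1.7]{MSV} later proved that heaviness is equivalent to $SH_M(K;\Lambda)\neq 0$ for all compact subsets of all closed symplectic manifolds. Their proof of the direction considered here requires a chain level product on a completed complex, which comes from the operadic construction of Abouzaid, Groman and Varolgunes \cite{AGV}.

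In the proof below, no operation on a completed complex is constructed or used. The outline is as follows. If $K$ is not heavy, there is a positive Hamiltonian $F$ which is less than $1$ on $K$ and has spectral invariant greater than $3$. So, for some $b$, the unit class of $F$ is killed by $T^b$ when we work modulo $T^{b+3}$. Multiplication by this class is $T^2$ times a continuation map between the Hamiltonians that define $SH_M(K;\Lambda_0)$. Hence $T^{b+2}$ kills the direct limit of their Floer cohomologies modulo $T^{b+3}$. Completion is invisible modulo a fixed power of $T$, and Nakayama's lemma shows that this one truncation is enough.

\begin{remark}
The closest earlier argument is that of \cite{MSV}. It too turns a fixed gain in valuation into vanishing by summing a convergent series, whose terms there are iterated chain level products. Replacing a continuation map by multiplication with a cycle of optimal action is the method of filtered continuation elements of Kislev and Shelukhin \cite{KS}. The use of positive Hamiltonians to obtain units over $\Lambda_0$ appears in \cite{TVar}. Lemma \ref{l:unit} is the usual unit axiom of Floer theory \cite{PSS, Rit}, proved with the one-forms of \cite{AS, Rit} so as to keep track of weights. Lemma \ref{l:nak} is a form of Nakayama's lemma for complete modules, and related acyclicity criteria are in \cite[Section 2]{Var}. In \cite{Sun2} the heaviness criterion is credited to one more work besides \cite{MSV}, which we believe is by Ono and Sugimoto. We have not seen that work and make no comparison with it.
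\end{remark}

\section{Floer theory background}

From now on $(M,\omega)$ is closed, and both $\omega$ and $c_1(TM)$ vanish on $\pi_2(M)$. The conventions are those of \cite{Sun, Var}.

\subsection{Hamiltonian Floer theory}

Hamiltonians are functions on $S^1\times M$, where $S^1=\R/\mathbb{Z}$, and $\omega(X_{H_t},\cdot)=dH_t$. A contractible one-periodic orbit $\gamma$ with spanning disk $w$ has action
$$
\A_H(\gamma)=\int_{S^1} H_t(\gamma(t))\,dt+\int w^*\omega .
$$
For non-degenerate $H$ these orbits form a finite basis of the Floer complex $CF(H)$ over $\C$, whose differential $d$ raises both degree and action. The action of a chain is the least action of an orbit occurring in it.

The spectral invariant $c(1,H)$ is the largest action of a cycle representing the image of $1\in H^0(M)$ under the PSS isomorphism \cite{PSS}. It extends by continuity to all Hamiltonians, is non-decreasing in $H$, and satisfies $c(1,H+C)=c(1,H)+C$ for constants $C$. See \cite{Sch, EP}. For $f\in C^\infty(M)$ put $\mu(1,f)=\lim_{k\to\infty} c(1,kf)/k$.

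\begin{definition}
A compact set $K\subset M$ is \emph{heavy} if $\mu(1,f)\leq\max_K f$ for all $f\in C^\infty(M)$.
\end{definition}

The Novikov field $\Lambda$ consists of the series $\sum a_iT^{\lambda_i}$ with $a_i\in\C$ and real $\lambda_i\to+\infty$. The Novikov ring $\Lambda_0$ is the subring where all $\lambda_i\geq 0$. The complex $CF(H;\Lambda_0)$ is the free $\Lambda_0$-module on the same orbits. In its differential $d_T$, a cylinder from $\gamma$ to $\gamma'$ has weight $T^{\A_H(\gamma')-\A_H(\gamma)}$. For a $\Lambda_0$-algebra $R$ we write $CF(H;R)=CF(H;\Lambda_0)\otimes_{\Lambda_0}R$, with cohomology $HF(H;R)$. The weights are such that
\begin{equation}\label{e:iota}
\iota\colon CF(H)\to CF(H;\Lambda),\qquad \iota(\gamma)=T^{\A_H(\gamma)}\gamma
\end{equation}
is a chain map.

\subsection{Operations}

Let $S$ be a punctured sphere with one output end $[0,\infty)\times S^1$ and at most two input ends $(-\infty,0]\times S^1$. A \emph{datum} on $S$ is a one-form $\kappa$ with values in $C^\infty(M)$ which, far out on each end, equals $H_t\,dt$ for a non-degenerate Hamiltonian $H$ attached to that end. Almost complex structures are suppressed from the notation. If $\kappa=P\,ds+Q\,dt$ in a holomorphic coordinate $s+it$, its curvature is
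$$
\Omega_\kappa=\bigl(\partial_sQ-\partial_tP-\omega(X_P,X_Q)\bigr)\,ds\wedge dt .
$$
We call $\kappa$ \emph{monotone} if $\Omega_\kappa\geq 0$. Two kinds of monotone data will be pieced together:
\begin{itemize}
\item $H^s_t\,dt$ with $\partial_sH^s_t\geq 0$, called a monotone homotopy;
\item $L\beta$, where $L\geq0$ is a function on $M$ and $\beta$ is a real one-form with $d\beta\geq0$. The curvature is $L\,d\beta$.
\end{itemize}

By Stokes' theorem, a solution $u\colon S\to M$ of $(du-X_\kappa)^{0,1}=0$ asymptotic to contractible orbits satisfies
\begin{equation}\label{e:energy}
E(u):=\A(\text{output})-\sum\A(\text{inputs})=\frac12\int_S|du-X_\kappa|^2+\int_S\Omega_\kappa(u).
\end{equation}
We count rigid solutions with weight $T^{E(u)}$, and use three standard facts.
\begin{enumerate}
\item[(F1)] A monotone datum defines a chain map over $\Lambda_0$ from the tensor product of the input complexes to the output complex.
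\item[(F2)] A path of monotone data, fixed far out on the ends, defines a chain homotopy over $\Lambda_0$.
\item[(F3)] Gluing the output of one monotone datum to an input of another, along a long neck, gives the composite map up to chain homotopy over $\Lambda_0$.
\end{enumerate}
Without weights these are the classical properties of Floer operations \cite{PSS, Sch0, Sch}. The weighted maps are the classical ones conjugated by \eqref{e:iota}, so they obey the same identities. They are defined over $\Lambda_0$ because \eqref{e:energy} gives $E(u)\geq0$. There is no sphere bubbling, and transversality is achieved by a small perturbation of $\kappa$ on any non-empty open subset of $S$. Each datum and each path used below has strictly positive curvature on some annulus. We perturb there, which preserves monotonicity.

A monotone homotopy from $H$ to $G$ on the cylinder gives the continuation map $h^{H,G}$. By (F2) it is well defined up to homotopy over $\Lambda_0$. Adding a constant $C\geq0$ to $G$ does not change its complex. We may add to the homotopy a non-decreasing function of $s$ going from $0$ to $C$. This keeps the same solutions and raises each $E(u)$ by $C$, so
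\begin{equation}\label{e:shift}
h^{H,G+C}\simeq T^C h^{H,G}.
\end{equation}

Next let $F>0$ be non-degenerate. On the plane with coordinate $e^{2\pi(s+it)}$ take the datum $\chi(s)F_t\,dt$, where $\chi$ is a non-decreasing cutoff function going from $0$ to $1$. We call it the \emph{cap} of $F$. It is monotone, so it defines a cycle $e_F\in CF^0(F;\Lambda_0)$. By the definition of the PSS map, the unweighted count of the same planes represents the image of $1$. Applying $\iota$ to that count gives $e_F$.

\subsection{Relative symplectic cohomology}

Given a compact set $K$, choose non-degenerate Hamiltonians $H_1<H_2<\cdots$ converging pointwise to $0$ on $S^1\times K$ and to $+\infty$ elsewhere. The continuation maps $h^{H_n,H_{n+1}}$ assemble to an endomorphism $h$ of $\bigoplus_n CF(H_n;\Lambda_0)$, and the telescope $tel$ is the mapping cone of $\mathrm{id}-h$. Let $SC=\varprojlim_r tel/T^r tel$ be its degreewise completion, with differential $\delta$. Then
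$$
SH_M(K;\Lambda_0)=H(SC),\qquad SH_M(K;\Lambda)=SH_M(K;\Lambda_0)\otimes_{\Lambda_0}\Lambda ,
$$
and these do not depend on the choices \cite{Var}.

An element of $SC$ of a given degree is a possibly infinite combination of the generators of $tel$, in which all but finitely many coefficients are divisible by any given power of $T$. Thus $SC$ is torsion-free and $T$-adically complete in each degree, and $SC/T^rSC=tel/T^r tel$. The map $\mathrm{id}-h$ is injective on $\bigoplus_n HF(H_n;\Lambda_0/T^r\Lambda_0)$, and its cokernel is the direct limit. The exact sequence of the cone therefore gives
\begin{equation}\label{e:lim}
H(SC/T^rSC)=\varinjlim_n HF(H_n;\Lambda_0/T^r\Lambda_0)\qquad\text{for every } r>0 .
\end{equation}

\section{Proofs}

The first lemma reduces Theorem \ref{t:main} to a statement about a single truncation.

\begin{lemma}\label{l:nak}
Let $a\geq0$. If $T^a$ kills $H(SC/T^{a+1}SC)$, then it kills $H(SC)$.
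\end{lemma}

\begin{proof}
Let $z_0\in SC$ be a cycle. By hypothesis $T^az_0=\delta y_0+T^{a+1}z_1$ for some $y_0,z_1\in SC$. Since $SC$ is torsion-free, $z_1$ is again a cycle. Repeating the step gives $T^az_j=\delta y_j+T^{a+1}z_{j+1}$ for all $j\geq0$. Multiply the $j$-th equation by $T^j$ and add. By completeness the sums converge, and $T^az_0=\delta\bigl(\sum_jT^jy_j\bigr)$.
\end{proof}

The second lemma says that $e_F$ acts as a unit, by a homotopy with no negative powers of $T$.

\begin{lemma}\label{l:unit}
Let $F,H,G$ be non-degenerate Hamiltonians, and suppose that some $L\in C^\infty(M)$ satisfies
$$
0<F<L,\qquad H<L,\qquad 2L<G .
$$
Then there is a chain map $m\colon CF(H;\Lambda_0)\otimes CF(F;\Lambda_0)\to CF(G;\Lambda_0)$ such that $m(\,\cdot\otimes e_F)$ is homotopic to $h^{H,G}$ over $\Lambda_0$.
\end{lemma}

\begin{proof}
In the cylinder $Z=\R\times S^1$, let $Z_0=[-1,1]\times S^1$, and let $D$ be a round disk in the interior of $Z_0$ with center $p$. Logarithmic polar coordinates $(\rho,\theta)\in(-\infty,0]\times S^1$ on $D-\{p\}$ provide a second input end of the pair of pants $Z-\{p\}$. Choose a closed one-form $\beta$ on $Z_0-\operatorname{int}D$ equal to $dt$ near $s=-1$, to $d\theta$ near $\partial D$, and to $2\,dt$ near $s=1$. It exists because the input periods add up to the output period.

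Take the datum $L\beta$ on $Z_0-\operatorname{int}D$. Extend it over the three ends by linear monotone homotopies, constant near the boundary circles: from $H$ to $L$ on $\{s\leq-1\}$, from $F$ to $L$ on $D-\{p\}$, and from $2L$ to $G$ on $\{s\geq1\}$. This datum is monotone, and defines $m$ by (F1).

Now glue in the cap of $F$ at $p$. The result is a datum on $Z$, which by (F3) gives $m(\,\cdot\otimes e_F)$ up to homotopy. On $D$ it has the form $\Phi^\rho_\theta\,d\theta$, where $\Phi$ is a monotone homotopy from $0$ through $F$ to $L$. We deform it inside $Z_0$ in two steps.

First, interpolate linearly from $\Phi$ to $\chi(\rho)L$, where $\chi$ is non-decreasing, vanishes for $\rho\ll0$ and equals $1$ near $\rho=0$. As $L>0$, this is a path of monotone homotopies. The datum on $Z_0$ has now become $L\beta'$, where $\beta'$ is $\beta$ outside $D$ and $\chi(\rho)\,d\theta$ on $D$. In particular $d\beta'\geq0$.

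Second, interpolate linearly from $\beta'$ to $\psi(s)\,dt$, where $\psi$ is non-decreasing, equals $1$ near $s=-1$ and equals $2$ near $s=1$. Every form on this path has non-negative differential, so the data stay monotone.

We have arrived at an ordinary monotone homotopy from $H$ to $G$, and (F2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $K$ is not heavy, some $f\in C^\infty(M)$ has $\mu(1,f)>\max_Kf$. After subtracting a constant we have $f\leq0$ on $K$ and $\mu(1,f)>0$. Hence $c(1,kf)>3$ for some $k$. Let $F$ be a non-degenerate Hamiltonian uniformly close to $\max(kf,0)+\frac12$. Then
$$
F>0,\qquad F<1\ \text{ on } S^1\times K,\qquad c(1,F)\geq c(1,kf)>3 .
$$
By the last inequality, $e_F=\iota(x+dy)$ for chains $x,y\in CF(F)$ such that $x$ has action greater than $3$. Thus $\iota(x)\in T^3\,CF(F;\Lambda_0)$. Choose $b\geq0$ with $T^b\iota(y)\in CF(F;\Lambda_0)$, and put $R=\Lambda_0/T^{b+3}\Lambda_0$. From $T^be_F=T^b\iota(x)+d_T(T^b\iota(y))$ we get
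\begin{equation}\label{e:dies}
T^b[e_F]=0\quad\text{in } HF(F;R).
\end{equation}
Note that $b$ was chosen without reference to the Hamiltonians $H_n$.

Fix $n$. Both $H_n$ and $F$ are less than $1$ on $S^1\times K$, so there is $L\in C^\infty(M)$ with $L>H_n$ and $L>F$ everywhere, and $L<1$ on $K$. The open sets $\{H_N+2>2L\}$ increase with $N$ and cover $S^1\times M$. By compactness, $2L<H_N+2$ for some $N>n$. Apply Lemma \ref{l:unit} with $H=H_n$ and $G=H_N+2$. By \eqref{e:shift} and \eqref{e:dies}, every cycle $z\in CF(H_n;R)$ satisfies
$$
T^{b+2}\,[h^{H_n,H_N}(z)]=[m(z\otimes T^be_F)]=0\quad\text{in } HF(H_N;R).
$$

By (F3), $h^{H_n,H_N}$ induces the structure map of the direct system in \eqref{e:lim}. Since $n$ and $z$ were arbitrary, $T^{b+2}$ kills $H(SC/T^{b+3}SC)$. Lemma \ref{l:nak} gives $T^{b+2}\cdot SH_M(K;\Lambda_0)=0$. As $T^{b+2}$ is invertible in $\Lambda$, it follows that $SH_M(K;\Lambda)=0$.
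\end{proof}

\section{Applications}

Theorem \ref{t:main} contains Theorem \ref{t:sun}. It also contains the version for the closure of the complement of an index bounded domain \cite[Theorem 4.2]{Sun}, with no assumption on fundamental groups. It remains to treat SH-heavy sets.

An inclusion of compact sets $K'\subset K$ induces a restriction map $SH_M(K;\Lambda)\to SH_M(K';\Lambda)$. Following \cite{DGPZ}, we call $K$ \emph{SH-heavy} if the subspace
$$
\tau(K)=\bigcap_{U}\ker\bigl(SH_M(M;\Lambda)\to SH_M(M-U;\Lambda)\bigr)
$$
is non-zero, the intersection being over all open sets $U\supset K$. As in \cite{Sun}, we use the Mayer--Vietoris sequence \cite[Section 1.3]{Var}. It states that for compact domains $A,B$ with disjoint boundaries, and with coefficients in $\Lambda$, there is an exact sequence
$$
\cdots\to SH_M(A\cup B)\to SH_M(A)\oplus SH_M(B)\to SH_M(A\cap B)\to\cdots
$$
whose degree preserving maps are restriction maps up to sign.

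\begin{corollary}\label{c:SH}
Every SH-heavy compact subset of a closed symplectically aspherical manifold is heavy.
\end{corollary}

\begin{proof}
Suppose that $\max_Kf<\mu(1,f)$ for some $f\in C^\infty(M)$. Choose regular values $r_1,r_2$ of $f$ with $\max_Kf<r_1<r_2<\mu(1,f)$, and set $A=\{f\leq r_2\}$ and $B=\{f\geq r_1\}$. The same function $f$ shows that neither $A$ nor $A\cap B$ is heavy. By Theorem \ref{t:main}, both have zero relative symplectic cohomology over $\Lambda$. Since $A\cup B=M$, the Mayer--Vietoris sequence shows that $SH_M(M;\Lambda)\to SH_M(B;\Lambda)$ is injective. The complement of $B$ is an open set containing $K$, so $\tau(K)=0$.
\end{proof}

\end{document}
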